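\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathcal M}

\title[Poisson occupancy with a single permutation]{Poisson occupancy and exact mixing profiles with a single random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a doubly stochastic kernel on $d$ states and let $\Pi$ be one uniform permutation, reused at every step. We determine the empirical distribution of the entries in a row of $(\Pi P)^L$. It is asymptotically the compound Poisson law obtained by throwing all paths of length $L$, each carrying its own probability, independently into $d$ boxes. No regularity or sparsity is assumed. We only need $L\le d^{1/8}$ and a diverging amount of branching along a typical path. If $P$ has zero diagonal, $\Pi$ may also be a uniform perfect matching.

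The proof rests on an invariance principle: for arbitrary doubly stochastic layers, one reused permutation and independent permutations give the same occupancy statistics, up to a polynomially small error.

We deduce the exact total-variation profile, including the case of a bounded cutoff window. As an application, we find the profile of the non-backtracking walk on a random regular graph. From a typical edge it is Poissonian. From the worst edge it stays random in the limit, and is an explicit function of the short cycles of the graph.
\end{abstract}

\maketitle

\section{Introduction}

Throw balls of positive weights, adding up to one, independently and uniformly into $d$ boxes, and multiply the weight collected in each box by $d$. If the weights are small, the empirical distribution of these $d$ numbers is close to the law of the compound Poisson variable $Z$ defined by
\begin{equation}\label{eq:CP}
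\E e^{i\omega Z}=\exp\Bigl(-\E\,\frac{1-e^{i\omega W}}{W}\Bigr),\qquad\omega\in\R .
\end{equation}
Here $W/d$ is the weight of a ball picked with probability equal to its weight. With $\lambda d$ equal balls we have $W=1/\lambda$ and $\lambda Z\sim\Pois(\lambda)$, which is the classical occupancy law.

The paths of a Markov chain form such a family of balls. The weight of a path is its probability, and its box is its endpoint. For a probability vector $\rho$ on $[d]=\{1,\dots,d\}$, define the occupancy measure
\[
\nu_\rho=\frac1d\sum_{y=1}^d\delta_{d\rho(y)} .
\]
It determines the distance from the uniform law $u$, since
\begin{equation}\label{eq:tv}
\|\rho-u\|_{\TV}=\int(1-z)_+\dd\nu_\rho(z).
\end{equation}

Chiclana \cite{Chi} proved the classical occupancy law for the rows of
\[
R_L=\Pi_1P_1\Pi_2P_2\cdots\Pi_LP_L,
\]
when the $P_t$ are transition matrices of regular graphs and the $\Pi_t$ are independent uniform permutation matrices. In this model the environment is redrawn at every step, and the proof uses this at every layer. Permuted Markov chains and random graphs are instead built from \emph{one} permutation, so that every layer depends on all the others.

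In this work we remove both the resampling and the regularity. Let $P_1,\dots,P_L$ be doubly stochastic kernels on $[d]$, $d\ge2$. Let $\Pi$ be the matrix of a random permutation $\pi$, and set
\[
Q_L=\Pi P_1\Pi P_2\cdots\Pi P_L .
\]
We treat two models.
\begin{itemize}
\item[(P)] $\pi$ is a uniform permutation, and the kernels are arbitrary.
\item[(M)] $d$ is even, $\pi$ is a uniform perfect matching (an involution without fixed points), and the kernels have zero diagonal.
\end{itemize}
In both models, $R_L$ is built from independent uniform permutations. We write $e_x$ for the point mass at $x$, use $C$ for absolute constants, and put
\[
\beta=\frac{L^7\log^2d}{d}.
\]
Our first result is an invariance principle.

\begin{theorem}\label{thm:inv}
In either model, for every $x\in[d]$ and all $1$-Lipschitz functions $\phi,F\colon\R\to\R$,
\[
\Bigl|\E F\Bigl(\int\phi\dd\nu_{e_xQ_L}\Bigr)-\E F\Bigl(\int\phi\dd\nu_{e_xR_L}\Bigr)\Bigr|\le C\beta^{1/3}.
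\]
\end{theorem}

The theorem compares laws, so it is also useful when the occupancy measure does not concentrate. In model (P) it covers every environment $(\Pi\Sigma_t)_{t\le L}$ in which the permutation matrices $\Sigma_t$ are independent of $\Pi$: condition on them and use the kernels $\Sigma_tP_t$. Periodic and slowly rewired environments are examples.

A doubly stochastic kernel is \emph{$r$-regular} if its nonzero entries all equal $1/r$. For such layers, the Poisson law of \cite{Chi} holds with a single permutation.

\begin{corollary}\label{cor:poisson}
In either model, let $P_t$ be $r_t$-regular with $r_t\ge2$, and let $N_L(x,y)=r_1\cdots r_L\,Q_L(x,y)$ be the number of paths from $x$ to $y$. If $\max_tr_t=o(d)$ and $r_1\cdots r_L/d\to\lambda\in(0,\infty)$, then for every $x$
\[
\E\,W_1\Bigl(\frac1d\sum_{y}\delta_{N_L(x,y)},\,\Pois(\lambda)\Bigr)\longrightarrow0 ,
\]
where $W_1$ is the $1$-Wasserstein distance.
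\end{corollary}

Our main result identifies the occupancy law of an arbitrary kernel. Let $P_1=\dots=P_L=P$. Pick a pair $(x,y)$ with probability $P(x,y)/d$, and let $V=P(x,y)$. With $V_1,V_2,\dots$ independent copies of $V$, set
\[
W_L=d\,V_1\cdots V_L,\qquad\gamma=\E V,\qquad\Lambda=L(1-\gamma).
\]
Let $Z_L$ be given by \eqref{eq:CP} with $W=W_L$. The number $1-\gamma$ is the probability that two walkers at a common uniform state separate in one step, so $\Lambda$ measures the branching along a path.

\begin{theorem}\label{thm:main}
Set $\varepsilon=\Lambda^{-1/8}+\beta^{1/4}$. In either model, for every $x\in[d]$ and $\omega\in\R$,
\[
\E\Bigl|\int e^{i\omega z}\dd\nu_{e_xQ_L}(z)-\E e^{i\omega Z_L}\Bigr|\le C(1+|\omega|)\,\varepsilon .
\]
\end{theorem}

Both measures live on $[0,\infty)$ and have mean one. Hence they are asymptotically equal in the weak topology whenever $\Lambda\to\infty$ and $L\le d^{1/8}$. The limit depends on $P$ only through the list of its entries. It yields one formula for the mixing profile.

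\begin{corollary}\label{cor:tv}
In either model, for every $x\in[d]$,
\[
\E\Bigl|\,\|e_xQ_L-u\|_{\TV}-\E(1-Z_L)_+\Bigr|\le C\sqrt\varepsilon .
\]
The same holds for $R_L$, with $\beta$ replaced by $L/d$ in the definition of $\varepsilon$.
\end{corollary}

For an $r$-regular kernel with $r^L/d\to\lambda$, the profile is $\Pp(\Pois(\lambda)=\lfloor\lambda\rfloor)$, as in \cite{Chi}. If $\log W_L$ leaves every bounded interval in probability, the profile reduces to $\Pp(W_L>1)$, the quantity behind entropic cutoff and Gaussian profiles. In between lies a family of compound Poisson profiles with bounded window.

The exponents are not optimized. The condition $\Lambda\to\infty$ is natural: if $L\to\infty$ and $\beta\to0$ while $\Lambda$ stays bounded, the chain has not mixed (Section~\ref{sec:tv}). The zero diagonal in (M) cannot be dropped, since simple random walk on a random regular graph is slowed down by backtracking \cite{LS}. Finally, the starting state is chosen before $\pi$. Theorem~\ref{thm:nb} shows that the worst starting state can have a different profile.

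\subsection{Main ingredients}

The obstacle in Theorem~\ref{thm:inv} is that the mass arriving at layer $s$ already depends on $\pi$. We multiply the copy of $\Pi$ in this layer by random transpositions until it becomes independent of the other copies. About $d\log d$ transpositions are needed and each moves mass of order $1/d$, so a cancellation is required.

The cancellation comes from symmetry: switching two edges of $\pi$ in all layers at once does not change the law. This removes the first-order effect of a transposition and leaves a mixed second difference. That difference is caused by two paths which use a switched edge at different times and then end at the same state. Each of these two coincidences has probability $L^{O(1)}/d$, whatever the geometry. Combining them by Cauchy--Schwarz bounds the effect of one transposition by $L^{O(1)}d^{-3/2}$.

For Theorem~\ref{thm:main} we may then use independent permutations. We cut the product at its middle layer. Given the two halves, an entry is a combinatorial sum, which is approximately compound Poisson with a random L\'evy measure. Two paths in the same environment share only a short initial and a short final segment. A function of a long product of independent factors depends little on any small group of them, so this L\'evy measure concentrates.

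\subsection{Applications}\label{sec:appl}

Let $[d]$ be the set of half-edges of a degree sequence with degrees at least two, and let $P$ move to a uniformly chosen other half-edge of the same vertex. In model (M), $\Pi P$ is the non-backtracking walk on the configuration model. Corollary~\ref{cor:tv} therefore gives its profile from a fixed edge.

For example, fix integers $r,r'\ge2$ and let $r^L/d\to\lambda\in(0,\infty)$. Suppose that a fraction $(c+o(1))/L$ of the half-edges belong to vertices of degree $r'+1$, and the others to vertices of degree $r+1$. Then $W_L$ converges in law to $\lambda^{-1}(r/r')^{N}$ with $N\sim\Pois(c)$, and the profile is $\E(1-Z)_+$ for this choice of $W$ in \eqref{eq:CP}. So the departure from the regular case occurs when about $d/\log d$ vertices are irregular.

For regular graphs we can also treat the worst starting edge. Fix $r\ge2$, let $G$ be a uniform simple $(r+1)$-regular graph on $n$ vertices, and put $d=(r+1)n$. Let $D_x(L)$ be the total-variation distance to uniformity after $L$ non-backtracking steps from the directed edge $x$. Define
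\[
h(G)=\min\Bigl\{\frac{g}{\gcd(g,2)}:\ G\text{ has a cycle of length }g\Bigr\},\qquad q(h)=\frac{2(r-1)}{r(r^h-1)},
\]
and, for independent $N_1\sim\Pois((1-q)\lambda)$ and $N_2\sim\Pois(q\lambda/2)$,
\[
\Psi(\lambda,q)=\E\Bigl(1-\frac{N_1+2N_2}{\lambda}\Bigr)_+ .
\]

\begin{theorem}\label{thm:nb}
Suppose that $n\to\infty$ and $r^L/d\to\lambda\in(0,\infty)$. For a uniformly chosen $x$ we have $D_x(L)\to\Psi(\lambda,0)$ in probability, whereas
\[
\max_xD_x(L)-\Psi\bigl(\lambda,q(h(G))\bigr)\longrightarrow0\qquad\text{in probability}.
\]
Moreover, $\Pp(h(G)>k)\to\exp(-\sum_gr^g/(2g))$ for every $k$, where the sum is over the integers $g\ge3$ with $g/\gcd(g,2)\le k$.
\end{theorem}

For $\lambda\le1$ we have $\Psi(\lambda,q)=e^{-\lambda(1-q/2)}$, so the worst-case profile is indeed random. Take cubic graphs and $\lambda=1$. The typical distance tends to $e^{-1}$. The worst-case distance is close to $e^{-5/6}$ if $G$ has a $4$-cycle, an event of limiting probability $1-e^{-2}$. It is close to $e^{-13/14}$ if $G$ has no $4$-cycle but has a triangle or a hexagon.

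Corollary~\ref{cor:tv} also applies to the synchronous averaging model of \cite{Chi} with unequal rooms, when the list of room sizes is the same in every round. Here $1/V$ is the size of the room of a uniform agent. The upper bound of \cite[Theorem~1.10]{Chi} is replaced by the exact profile $\E(1-Z_L)_+$. This holds whether the agents are reshuffled afresh or by the same random rule in every round.

\subsection{Relation to previous work}

The closest work is \cite{Chi}, whose Poisson theorem we use in Corollary~\ref{cor:poisson}. Chatterjee and Diaconis \cite{CD} showed that composing a chain with a fixed permutation typically speeds it up. Ben-Hamou and Peres \cite{BHP} proved cutoff for $P\Pi$ at the time $\log d/\E\log(1/V)$. They assume that the nonzero entries of $P$ are at least $d^{-o(1)}$ and bounded away from one, and that $\E\log(1/V)=o(\log d/\log\log d)$. Entropic cutoff for other permuted kernels is proved in \cite{BCS,Dub}, and profiles for sequential block averages are found in \cite{CQS}.

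Lubetzky and Sly \cite{LS} located the non-backtracking mixing time of a random regular graph up to an additive constant. Their proof uses a Poisson approximation for the number of paths between well-separated vertices. Nestoridi and Sarnak \cite{NS} obtained a bounded window on Ramanujan graphs of large girth. Ben-Hamou and Salez \cite{BHS} found a Gaussian profile for irregular degrees, under a variance condition that forces the window to diverge. The results of \cite{BHP,LS,BHS} hold from every starting state. To our knowledge, the invariance principle, the general occupancy law and the worst-case profile in Theorem~\ref{thm:nb} are new.

Several of our tools are borrowed. Exposing $\pi$ along a trajectory and cutting paths in the middle are standard in this subject \cite{LS,BHS,BCS}. Switchings as exchangeable pairs come from Stein's method; see \cite{Cha}. Lemma~\ref{lem:comb} contains a special case of Newman's inequality \cite{New}, and the orthogonality argument in Lemma~\ref{lem:self} is that of \cite{DKS}.

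\section{Notation and setup}

Vectors are rows, and $\Pi(x,y)=\one_{\{y=\pi(x)\}}$. Absolute values and inequalities between vectors are entrywise. We write $\one_U$ for the indicator vector of $U$ and $\rho(U)=\sum_{x\in U}\rho(x)$. Given $\phi$, put
\[
\Phi(\rho)=\frac1d\sum_y\phi(d\rho(y)),\qquad\rho\in\R^d .
\]
If $\phi$ is $1$-Lipschitz, then $\Phi$ is $1$-Lipschitz for the $\ell^1$ norm. Let $[x]=\{x\}$ in model (P) and $[x]=\{x,\pi(x)\}$ in model (M).

For Theorem~\ref{thm:nb} we need to let mass enter at several times. An \emph{input} is a probability measure $\iota=(\iota_j(x))$ on $\{0,\dots,L-1\}\times[d]$. It defines the evolution
\[
\mu_0=\iota_0,\qquad\mu_t=\mu_{t-1}\Pi P_t+\iota_t\quad(1\le t\le L),
\]
with $\iota_L=0$. We call $\mu_L$ the \emph{frozen output}. Using $\Pi_t$ at step $t$ instead gives the \emph{fresh output}. The \emph{overlap} of the input is
\[
\chi=\sum_{j\ne j'}\langle\iota_j,\iota_{j'}\rangle ,
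\]
which vanishes for an ordinary initial law. The \emph{relabelled input} is $(\iota_j\Sigma)_j$, where $\Sigma$ is one uniform permutation matrix, independent of everything else.

A \emph{walker} is born at time $j$ in state $x$ with probability $\iota_j(x)$. It then moves according to $X_t\sim P_t(\pi(X_{t-1}),\cdot)$. Given the environment, it occupies $y$ at time $t$ with probability $\mu_t(y)$. Different walkers are conditionally independent given the environment.

In the next two lemmas, $A=\emptyset$ in model (P). In model (M), $A$ is a union of prescribed pairs, and $\pi$ is conditioned to contain these pairs.

\begin{lemma}\label{lem:coll}
Let $H\supset A$ with $|H|\le N$. Consider one or two walkers, born at fixed times in fixed states outside $A$. If two walkers are born in the same state, assume that they are born at the same time. With probability at least $1-CL(L+N)/d$, the following hold.
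\begin{enumerate}[label=\textup{(\alph*)}]
\item No state is occupied at two different times.
\item No walker occupies $H$ after its birth, and no occupied state has its image under $\pi$ in $H$.
\item In model \textup{(M)}, no two occupied states are matched to each other.
\end{enumerate}
Moreover, for every doubly stochastic matrix $K$, every state $y$, and every time $t$ at which the walker $X$ has been born,
\begin{equation}\label{eq:last}
\E K(\pi(X_t),y)\le CL(L+N)/d .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $L+N\le d/100$. Let $H'$ be $H$ together with the birth states. Expose $\pi$ along the trajectories, in order of time. Declare failure if an exposed image lies in $H'$ or, in model (M), is the current position of the other walker. Also declare failure if a walker jumps into $H'$, or into $[y]$ for a state $y$ occupied at an earlier time. If there is no failure, then (a)--(c) hold.

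Before failure, $\pi$ has not been exposed at any current position. Condition on the past, and on the image of the other walker if it is at a different state. Then the image $z$ of the current position is uniform on a set of at least $d/2$ states. So $z$ takes any prescribed value with probability at most $2/d$. By double stochasticity, the same is true of a sample from $P_t(z,\cdot)$ or $K(z,\cdot)$.

The only forbidden state not determined before $z$ is exposed is $z$ itself, in model (M). The walker cannot jump there, because $P_t(z,z)=0$. There are $O(L+N)$ other forbidden states and $O(L)$ steps, which bounds the probability of failure. The bound $2/d$ for $K$ then gives \eqref{eq:last}.
\end{proof}

The next lemma removes both the conditioning and the labels of the input.

\begin{lemma}\label{lem:relabel}
Let all $\iota_j$ be supported on a set $B$ disjoint from $A$, with $|A|+|B|\le N$. The frozen output $\mu_L$ of $\iota$ in the conditioned model can be coupled with the frozen output $\tilde\mu_L$ of the relabelled input in the unconditioned model so that
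\[
\E\|\mu_L-\tilde\mu_L\|_1\le C(L+N)^2/d .
\]
\end{lemma}

\begin{proof}
Choose a uniform injection $\sigma\colon A\cup B\to[d]$, independently of $\pi$. Extend it to a permutation that fixes every point outside $H=A\cup B\cup\sigma(A\cup B)$, and put $\tilde\pi=\sigma\pi\sigma^{-1}$.

The pair $(\tilde\pi,\sigma|_{A\cup B})$ is uniform among the pairs satisfying $\tilde\pi\sigma=\sigma\pi$ on $A$. Every $\tilde\pi$ occurs in the same number of such pairs, so $\tilde\pi$ has the unconditioned law. Given $\tilde\pi$ and $\sigma|_A$, the restriction $\sigma|_B$ is a uniform injection avoiding $\sigma(A)$. Hence, at a cost of $N^2/d$ in total variation, we may regard $\sigma|_B$ as a uniform injection independent of $\tilde\pi$.

Compare a walker born at $x$ and driven by $\pi$ with one born at $\sigma(x)$ and driven by $\tilde\pi$. If $\pi(x)\notin H$, then $\tilde\pi(\sigma(x))=\pi(x)$. Also $\tilde\pi(y)=\pi(y)$ whenever $y,\pi(y)\notin H$. So the two walkers can be kept together from their first step on, provided that Lemma~\ref{lem:coll}(b) holds for the first one. Applying that lemma conditionally on $\sigma$ finishes the proof.
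\end{proof}

\section{Switchings and one-step estimates}

In this section $\Gamma\ge1$, and $\phi,F$ are $C^2$ functions with $|\phi'|,|F'|\le1$ and $|\phi''|,|F''|\le\Gamma$. Given a doubly stochastic matrix $K$ and a vector $\zeta$, set
\[
\Theta(\xi)=F\bigl(\Phi(\xi K+\zeta)\bigr).
\]
This function is $1$-Lipschitz for the $\ell^1$ norm. Its mixed second difference is
\[
\M(\xi;\delta,\delta')=\Theta(\xi+\delta+\delta')-\Theta(\xi+\delta)-\Theta(\xi+\delta')+\Theta(\xi).
\]

\subsection{The mixed second difference}

\begin{lemma}\label{lem:mixed}
Let $a,a'\ge0$, let $|U|\le4$, and let $\kappa$ be a nonnegative vector. If
\[
|\delta|\le a\one_U,\qquad\|\delta'\|_1\le2a',\qquad|\delta'K|\le a'\kappa,
\]
then
\[
|\M(\xi;\delta,\delta')|\le8\Gamma aa'+\sqrt{8\Gamma d}\,\sqrt{aa'}\,\sqrt{a\langle\one_UK,\kappa\rangle}.
\]
\end{lemma}

\begin{proof}
With $\rho=\xi K+\zeta$, we have $\partial_z\Theta(\xi)=F'(\Phi(\rho))\sum_yK(z,y)\phi'(d\rho(y))$. Hence, at every point $\xi$,
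\[
|\partial_z\Theta(\xi+\delta')-\partial_z\Theta(\xi)|\le2\Gamma a'+\sum_yK(z,y)\min\{2,\Gamma d\,a'\kappa(y)\}.
\]
Integrate along the direction $\delta$ and use $\min\{2,t\}\le\sqrt{2t}$. This gives
\[
|\M(\xi;\delta,\delta')|\le8\Gamma aa'+a\sqrt{2\Gamma d\,a'}\sum_y(\one_UK)(y)\sqrt{\kappa(y)}.
\]
The vector $\one_UK$ has total mass at most $4$, so Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{The effect of one transposition}

\begin{proposition}\label{prop:one}
Let $(\mu_t)$ be the frozen evolution of a relabelled input. Fix $1\le s\le L$, and put $\eta=\mu_{s-1}$ and $\theta=\chi+1/d$. Let $K$ be deterministic and let $\zeta$ be a function of $\Sigma$. Let $T$ be the matrix that transposes two independent uniform states $v,v'$, chosen independently of $(\pi,\Sigma)$. Then
\[
|\E\Theta(\eta\Pi T)-\E\Theta(\eta\Pi)|\le C\mathcal R,\qquad
\mathcal R=\frac{\Gamma L^2\theta+\sqrt{\Gamma L^5\theta}}{d}.
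\]
\end{proposition}

\begin{proof}
We start with three observations. First, by Cauchy--Schwarz, $\E|\M|\le C\mathcal R$ whenever Lemma~\ref{lem:mixed} applies with random parameters satisfying
\begin{equation}\label{eq:crit}
\E[aa']\le\frac{CL^2\theta}{d},\qquad\E\bigl[a\langle\one_UK,\kappa\rangle\bigr]\le\frac{CL^3}{d^2}.
\end{equation}
Second, averaging over $\Sigma$ and using double stochasticity gives
\begin{equation}\label{eq:flat}
\E[\eta\mid\pi,v,v']\le u .
\end{equation}
Third, $T\Pi=\Pi T'$, where $T'$ transposes $\pi(v)$ and $\pi(v')$. Given $(\pi,\Sigma)$, these are again independent uniform states. Hence
\begin{equation}\label{eq:sides}
\E\Theta(\eta T\Pi)=\E\Theta(\eta\Pi T).
\end{equation}

\emph{Step 1: switching all layers.}
Put $\Pi^*=T\Pi$ in model (P) and $\Pi^*=T\Pi T$ in model (M). A star marks objects built from $\Pi^*$ and the same relabelled input. Let
\[
S=[v]\cup[v'],\qquad U=\pi(S).
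\]
The permutations $\pi$ and $\pi^*$ define the same set $S$, agree outside $S$, and both map $S$ onto $U$. For fixed $(v,v',\Sigma)$, the map $\pi\mapsto\pi^*$ is a measure-preserving involution. Therefore
\begin{equation}\label{eq:switch}
2\,\E\bigl[\Theta(\eta\Pi^*)-\Theta(\eta\Pi)\bigr]
=-\E\bigl[\Theta(\eta^*\Pi^*)-\Theta(\eta\Pi^*)-\Theta(\eta^*\Pi)+\Theta(\eta\Pi)\bigr].
\end{equation}
Set
\[
\xi=\eta\Pi,\qquad\delta=\eta(\Pi^*-\Pi),\qquad\delta'=(\eta^*-\eta)\Pi,\qquad\delta''=(\eta^*-\eta)(\Pi^*-\Pi).
\]
Since $\eta^*\Pi^*=\xi+\delta+\delta'+\delta''$, the last bracket in \eqref{eq:switch} differs from $\M(\xi;\delta,\delta')$ by at most $\|\delta''\|_1$.

Given $(\pi,\Sigma,S)$, let $M$ be the probability that a walker occupies $S$ before time $s-1$. Let $M_2$ be the probability that it does so and also occupies $S$ at time $s-1$. Walkers driven by $\pi$ and $\pi^*$ can be coupled until they first occupy $S$. Consequently,
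\[
\|\delta'\|_1\le2M,\qquad\|\delta''\|_1\le2(M_2+M_2^*),\qquad\mu^*_{j-1}(S)\le M\quad(1\le j\le s-1).
\]
Telescoping over the layers gives
\[
\delta'K=\sum_{j=1}^{s-1}\mu^*_{j-1}(\Pi^*-\Pi)K_j,\qquad K_j=P_j\Pi P_{j+1}\cdots\Pi P_{s-1}\Pi K .
\]
Each vector $\mu^*_{j-1}(\Pi^*-\Pi)$ is bounded in absolute value by $M\one_U$, and $|\delta|\le\eta(S)\one_U$. So Lemma~\ref{lem:mixed} applies with
\[
a=\eta(S),\qquad a'=M,\qquad\kappa=\sum_{j=1}^{s-1}\one_UK_j .
\]

\emph{Step 2: the first coincidence.}
Take two walkers $X,X'$. They are born in the same state at different times with probability $\chi$. So, by Lemma~\ref{lem:coll}, properties (a) and (c) hold except with probability $CL^2\theta$.

Given the environment and the walkers, a fixed state lies in $S$ with probability at most $4/d$. Two states $y,y'$ with $[y]\ne[y']$ both lie in $S$ with probability at most $8/d^2$. It follows that
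\[
\E[\eta(S)M]=\Pp\bigl(X_{s-1}\in S,\ X'_j\in S\text{ for some }j<s-1\bigr)
\le\frac4d\,CL^2\theta+\frac{8L}{d^2}\le\frac{CL^2\theta}{d}.
\]
The same argument with a single walker gives $\E M_2^*=\E M_2\le CL^2\theta/d$. Hence $\E\|\delta''\|_1\le C\mathcal R$.

\emph{Step 3: the second coincidence.}
The set $U$ consists of $\pi(v),\pi(v')$ and, in model (M), also $v,v'$. Each of these points is uniform and independent of $\pi$. We claim that for any two of them, $z$ and $z'$, possibly the same one,
\begin{equation}\label{eq:leg}
\E\langle e_zK,e_{z'}K_j\rangle\le CL^2/d .
\end{equation}
If one point comes from $v$ and the other from $v'$, they are independent given $\pi$, and the expectation equals $1/d$.

Otherwise $z=z'$ or, in model (M), $z=\pi(z')$. Sample $Y\sim K(z,\cdot)$, and let a walker be born at time $j$ in a state $X_j\sim P_j(z',\cdot)$. The left side of \eqref{eq:leg} is then $\E K(\pi(X_{s-1}),Y)$. In model (P), condition on $(z',X_j,Y)$ and apply \eqref{eq:last}. In model (M), condition also on $\pi(z')$ and take $A=\{z',\pi(z')\}$. We have $X_j\ne z'$, and $X_j=\pi(z')$ has probability $1/(d-1)$. Outside this event \eqref{eq:last} applies again. This proves \eqref{eq:leg}.

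Summing \eqref{eq:leg} gives $\E\langle\one_UK,\kappa\rangle\le CL^3/d$. This inner product does not depend on $\Sigma$, so \eqref{eq:flat} yields the second bound in \eqref{eq:crit}. Together with Steps 1 and 2, we obtain
\begin{equation}\label{eq:star}
|\E\Theta(\eta\Pi^*)-\E\Theta(\eta\Pi)|\le C\mathcal R .
\end{equation}
In model (P), this and \eqref{eq:sides} prove the proposition.

\emph{Step 4: matchings.}
In model (M), write $\eta T\Pi=\xi+\delta_1$ and $\eta\Pi T=\xi+\delta_2$. Then
\[
|\delta_1|\le a_1\one_{\{\pi(v),\pi(v')\}},\qquad|\delta_2|\le a_2\one_{\{v,v'\}},
\]
where $a_1=\eta(v)+\eta(v')$ and $a_2=\eta(\pi(v))+\eta(\pi(v'))$. Also
\[
\eta\Pi^*=\xi+\delta_1+\delta_2+\delta_1(T-I).
\]
The last term vanishes unless $v'=\pi(v)$, and its $\ell^1$ norm is at most $4a_1$. By \eqref{eq:flat}, its expected norm is at most $8/d^2$. Using \eqref{eq:sides}, we get
\begin{equation}\label{eq:two}
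\E\bigl[\Theta(\eta\Pi^*)-\Theta(\xi)\bigr]=2\,\E\bigl[\Theta(\eta\Pi T)-\Theta(\xi)\bigr]+\E\M(\xi;\delta_1,\delta_2)+O(d^{-2}).
\end{equation}
Apply Lemma~\ref{lem:mixed} with $a=a_1$, $a'=a_2$, $U=\{\pi(v),\pi(v')\}$ and $\kappa=\one_{\{v,v'\}}K$. As in Step 2,
\[
\E[a_1a_2]\le\frac2d\,\Pp\bigl(X'_{s-1}=\pi(X_{s-1})\bigr)+\frac2{d^2}\le\frac{CL^2\theta}{d}.
\]
Given $v$, the point $\pi(v)$ is uniform on $d-1$ states. Hence $\E\langle\one_UK,\kappa\rangle\le4/(d-1)$, and \eqref{eq:crit} follows from \eqref{eq:flat}. Thus $\E|\M(\xi;\delta_1,\delta_2)|\le C\mathcal R$. Comparing \eqref{eq:two} with \eqref{eq:star} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:inv}}

We use two facts about the random walk on the symmetric group $S_k$ that, at each step, transposes two independent uniform points \cite{DS}. Its spectral gap is $2/k$. After $\frac12k\log k+ck$ steps, with $c>0$, its law is within $Ce^{-2c}$ of uniform in total variation.

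\begin{theorem}\label{thm:general}
Let $\rho$ and $\tilde\rho$ be the frozen and fresh outputs of a relabelled input with overlap $\chi$. In either model, for all $1$-Lipschitz $\phi$ and $F$,
\[
|\E F(\Phi(\rho))-\E F(\Phi(\tilde\rho))|\le C\bigl((\chi+1/d)L^7\log^2d\bigr)^{1/3}.
\]
\end{theorem}

\begin{proof}
Put $\beta'=(\chi+1/d)L^7\log^2d$. The function $F\circ\Phi$ has oscillation at most $2$ on probability vectors, so we may assume $\beta'\le1$. Let $\Gamma=(\beta')^{-1/3}$. Convolve $\phi$ and $F$ twice with the uniform density on $[-1/\Gamma,1/\Gamma]$. This changes $F\circ\Phi$ by at most $4/\Gamma$, and the new functions satisfy the assumptions of Section~3.

We replace $\Pi$ by $\Pi_s$ in layer $s$, successively for $s=L,L-1,\dots,1$. At stage $s$, condition on $\Pi_{s+1},\dots,\Pi_L$. The output is then $\mu_{s-1}\Pi K+\zeta$, where $K=P_s\Pi_{s+1}P_{s+1}\cdots\Pi_LP_L$. The vector $\zeta$ is the contribution of the mass born at times $j\ge s$, and it does not depend on $\pi$.

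Let $T_1,\dots,T_m$ be independent copies of $T$, with $m=\lceil d\log d\rceil$. For $k=1,\dots,m$, condition on $T_1,\dots,T_{k-1}$ and apply Proposition~\ref{prop:one} to the matrix $T_{k-1}\cdots T_1K$. In total, replacing $\Pi K$ by $\Pi T_m\cdots T_1K$ changes the expectation by at most $Cm\mathcal R$.

At a further cost of $C/d$, we may replace $T_m\cdots T_1$ by a uniform permutation matrix. Its product with $\Pi$ is uniform and independent of $\pi$, so it can serve as $\Pi_s$. Summing over $s$, the total error is at most
\[
C\Bigl(\frac1\Gamma+Lm\mathcal R+\frac Ld\Bigr)\le C\Bigl(\frac1\Gamma+\Gamma\beta'+\sqrt{\Gamma\beta'}\Bigr)\le C(\beta')^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We may assume $\beta\le1$. Take the input $\iota_0=e_x$, for which $\chi=0$. By Lemma~\ref{lem:relabel}, relabelling it changes the frozen expectation by at most $CL^2/d$. Relabelling does not change the law of the fresh output. Now apply Theorem~\ref{thm:general}.
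\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Put $\lambda_L=r_1\cdots r_L/d$. We have $L=O(\log d)$, and at most one $r_t$ exceeds $\sqrt{\lambda_Ld}$. Hence $\sum_tr_t=o(d)$. Under this condition and $\lambda_L\to\lambda$, the conclusion holds for $R_L$ by \cite[Theorem~1.1]{Chi}.

Fix $k\ge0$ and take $\phi(z)=(1-|\lambda_Lz-k|)_+$, which is $\lambda_L$-Lipschitz. Then $\Phi(e_xQ_L)$ is the proportion of states $y$ with $N_L(x,y)=k$. Apply Theorem~\ref{thm:inv} to a multiple of $\phi$, with $F$ an absolute deviation. It shows that this proportion converges to $\Pp(\Pois(\lambda)=k)$ in $L^1$. The empirical mean is $\lambda_L\to\lambda$, so the Wasserstein distance tends to zero in probability. It is bounded by $\lambda_L+\lambda$, so it also tends to zero in $L^1$.
\end{proof}

\section{Compound Poisson approximation}

In this section the permutations are independent, all layers equal $P$, and the initial law $\mu$ is arbitrary. Let $X_0\sim\mu$ be independent of $(V_t)$, put
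\[
W=d\,\mu(X_0)V_1\cdots V_L,
\]
and define $Z$ by \eqref{eq:CP}. Fix $\omega\in\R$. The function $f(w)=(1-e^{i\omega w})/w$ satisfies $|f|\le|\omega|$ and $|f'|\le\omega^2/2$. For a probability vector $a$ and a real vector $b$, set
\[
\Xi(a,b)=\frac1d\sum_{x,x'}\bigl(1-e^{i\omega d\,a(x')b(x)}\bigr).
\]
This quantity has nonnegative real part.

\begin{lemma}\label{lem:comb}
If $\sigma$ is a uniform permutation, then
\[
\Bigl|\E\exp\Bigl(i\omega d\sum_xa(\sigma(x))b(x)\Bigr)-e^{-\Xi(a,b)}\Bigr|\le\frac{\omega^2}2\bigl(\|b\|_1^2\|a\|_2^2+\|b\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $Y_k=d\,a(\sigma(k))$ and $G_k=\prod_{j<k}e^{i\omega b(j)Y_j}$. Let $j$ be a uniform index in $[d]$. Let $G_k'$ be obtained from $G_k$ by exchanging $Y_j$ and $Y_k$. The randomly indexed variable $Y_j$ is independent of $\sigma$, and the exchange preserves the law. Therefore
\[
\E\bigl[G_ke^{i\omega b(k)Y_k}\bigr]-\E G_k\,\E e^{i\omega b(k)Y_k}
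=\tfrac12\E\bigl[(G_k'-G_k)\bigl(e^{i\omega b(k)Y_j}-e^{i\omega b(k)Y_k}\bigr)\bigr].
\]
We have $|G_k'-G_k|\le|\omega b(j)|\,|Y_j-Y_k|\one_{\{j<k\}}$. For each fixed $j$, also $\E(Y_j-Y_k)^2\le2d\|a\|_2^2$. So the right side has modulus at most $\omega^2\|a\|_2^2|b(k)|\sum_{j<k}|b(j)|$.

Sum over $k$. The expectation in the lemma is then within $\frac12\omega^2\|b\|_1^2\|a\|_2^2$ of $\prod_k(1-g_k)$, where $g_k=1-\E e^{i\omega b(k)Y_k}$. These numbers satisfy $|1-g_k|\le1$, $\operatorname{Re}g_k\ge0$ and $|g_k|\le|\omega b(k)|$. Hence
\[
\Bigl|\prod_k(1-g_k)-\prod_ke^{-g_k}\Bigr|\le\frac12\sum_k|g_k|^2\le\frac{\omega^2}{2}\|b\|_2^2 .
\]
Finally, $\sum_kg_k=\Xi(a,b)$.
\end{proof}

Put $s=\lfloor L/2\rfloor$ and
\[
a=\mu\Pi_1P\cdots\Pi_sP,\qquad b_y(x)=(P\Pi_{s+2}P\cdots\Pi_LP)(x,y),
\]
so that
\begin{equation}\label{eq:cut}
(\mu R_L)(y)=\sum_xa(\pi_{s+1}^{-1}(x))\,b_y(x).
\end{equation}
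Let $Y$ be an independent uniform state. Then $b_Y$ is independent of $a$. It is distributed as a point mass evolved through $L-s$ independently permuted layers with kernel $P^{\mathsf T}$. The variable $V$ has the same law for $P^{\mathsf T}$ as for $P$.

Two walkers at a common state stay together for one more layer with probability $\gamma$. Walkers at different states meet with probability $(1-\gamma)/(d-1)$. Solving this recursion, which is the contraction identity of \cite[Corollary~1.7]{Chi}, gives
\begin{equation}\label{eq:l2}
\E\|\mu R_t\|_2^2\le\|\mu\|_2^2\gamma^t+1/d .
\end{equation}

\begin{lemma}\label{lem:self}
Assume $\Lambda\ge64$ and put $\vartheta=\Lambda^{-1/2}+L/d$. Then $\E\|a\|_2^2\le\vartheta$, $\E\|b_Y\|_2^2\le\vartheta$, and
\[
\E\bigl|\Xi(a,b_Y)-\E f(W)\bigr|\le C\bigl(\omega^2\vartheta+|\omega|\sqrt\vartheta\bigr).
\]
\end{lemma}

\begin{proof}
Let $k=\lceil L/\sqrt\Lambda\rceil$. Since $L\ge\Lambda\ge64$, we have $k\le s$, $k/L\le2\Lambda^{-1/2}$ and $\gamma^k\le e^{-\sqrt\Lambda}\le\Lambda^{-1/2}$. The first two bounds now follow from \eqref{eq:l2}.

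Fix the environment and $Y$. Run a forward walker from $\mu$ for $s$ layers, and a backward walker from $Y$ for $L-s$ layers. Their endpoints $X^+,X^-$ have laws $a$ and $b_Y$. Let $w^+,w^-$ be the probabilities of the paths they follow, with the factor $\mu(X_0)$ included in $w^+$. Writing $\mathbf E$ for the average over the walkers, we have
\[
\Xi(a,b_Y)=\mathbf Ef\bigl(d\,a(X^+)b_Y(X^-)\bigr).
\]
Put $\Xi'=\mathbf Ef(dw^+w^-)$. After averaging over the environment, every step starts from an independent uniform state. So $dw^+w^-$ has the law of $W$, and $\E\Xi'=\E f(W)$.

We first compare $\Xi$ with $\Xi'$. Clearly $a(X^+)\ge w^+$. By \eqref{eq:l2},
\[
\E a(X^+)=\E\|a\|_2^2\le\E w^++1/d,\qquad\E w^+=\|\mu\|_2^2\gamma^s .
\]
The same relations hold for the backward walker. The two halves are independent, so
\begin{align*}
\E|\Xi(a,b_Y)-\Xi'|&\le\frac{\omega^2d}{2}\bigl(\E\|a\|_2^2\,\E\|b_Y\|_2^2-\E w^+\,\E w^-\bigr)\\
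&\le\frac{\omega^2}2\Bigl(\E w^++\E w^-+\frac1d\Bigr)\le C\omega^2\vartheta .
\end{align*}

To bound the variance of $\Xi'$, run a second forward and a second backward walker in the same environment. By \eqref{eq:l2}, the two forward walkers are at different states at time $k$, except with probability $\gamma^k+1/d$. While they are apart, each new permutation sends them to a uniform pair of distinct states. This pair can be coupled with two independent uniform states with error $1/d$. In the independent version, the walkers meet after the next step with probability $1/d$. The same applies to the backward walkers.

Hence, except with probability $C\vartheta$, all transition probabilities met after the first $k$ forward and $k$ backward steps agree with independent copies of $V$ that are independent of those first steps. Let $X_0,X_0'$ be the two forward starting states. Let $U,U'$ be the products of the $2k$ initial transition probabilities for the two pairs of walkers. Then
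\[
\E|\Xi'|^2=\E\bigl[g(X_0,U)\overline{g(X_0',U')}\bigr]+O(\omega^2\vartheta),
\qquad g(x,t)=\E f\bigl(d\mu(x)\,t\,V_{2k+1}\cdots V_L\bigr).
\]
Write $g=g_0+g_1$, where $g_0(x)=\E g(x,U)$. The states $X_0,X_0'$ are independent, and each of $U,U'$ is independent of the pair $(X_0,X_0')$. Therefore
\[
\E\bigl[g(X_0,U)\overline{g(X_0',U')}\bigr]=|\E f(W)|^2+\E\bigl[g_1(X_0,U)\overline{g_1(X_0',U')}\bigr].
\]
For fixed $x$, the variable $g_1(x,V_1\cdots V_{2k})$ is the centered conditional expectation of $f(d\mu(x)V_1\cdots V_L)$ given $2k$ of the factors. There are $\lfloor L/2k\rfloor$ disjoint blocks of $2k$ factors. The corresponding centered conditional expectations are orthogonal and have the same law. By Bessel's inequality,
\[
\E|g_1(x,U)|^2\le\frac{\omega^2}{\lfloor L/2k\rfloor}\le C\omega^2\vartheta .
\]
Cauchy--Schwarz now gives $\E|\Xi'-\E f(W)|^2\le C\omega^2\vartheta$, and the lemma follows.
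\end{proof}

\begin{proposition}\label{prop:fresh}
For every initial law $\mu$ and every $\omega\in\R$,
\[
\E\Bigl|\int e^{i\omega z}\dd\nu_{\mu R_L}(z)-\E e^{i\omega Z}\Bigr|\le C(1+|\omega|)\bigl(\Lambda^{-1/8}+(L/d)^{1/4}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume $\Lambda\ge64$ and $\vartheta\le1$. Write $\hat\nu$ for the integral, and put $c=\E e^{i\omega Z}=e^{-\E f(W)}$. The map $z\mapsto e^{-z}$ is $1$-Lipschitz on the right half-plane. So \eqref{eq:cut} and Lemmas~\ref{lem:comb} and~\ref{lem:self} give
\[
|\E\hat\nu-c|\le C(1+\omega^2)\sqrt\vartheta .
\]
Let $Y'$ be an independent copy of $Y$. Applying Lemma~\ref{lem:comb} to $b=b_Y-b_{Y'}$ gives
\[
\E|\hat\nu|^2=\E e^{-\Xi(a,b_Y-b_{Y'})}+O(\omega^2\vartheta).
\]
The identity $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$ shows that
\[
\bigl|\Xi(a,b_Y-b_{Y'})-\Xi(a,b_Y)-\overline{\Xi(a,b_{Y'})}\bigr|\le\omega^2d\,\|a\|_2^2\,\langle b_Y,b_{Y'}\rangle .
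\]
By double stochasticity, the average of $\langle b_Y,b_{Y'}\rangle$ over $Y,Y'$ is $1/d$. Lemma~\ref{lem:self} therefore yields $\bigl|\E|\hat\nu|^2-|c|^2\bigr|\le C(1+\omega^2)\sqrt\vartheta$. The two moment estimates give $\E|\hat\nu-c|^2\le C(1+\omega^2)\sqrt\vartheta$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\beta\le1$ and $\omega\ne0$. Proposition~\ref{prop:fresh} with $\mu=e_x$ gives the bound for $R_L$. Transfer its real and imaginary parts to $Q_L$ by Theorem~\ref{thm:inv}, using $\phi(z)=\cos(\omega z)/\omega$ and $\phi(z)=\sin(\omega z)/\omega$, with $F$ an absolute deviation. This adds at most $C|\omega|\beta^{1/3}$.
\end{proof}

\section{Total-variation profile}\label{sec:tv}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
For $z\ge0$, we have the Fourier representation
\[
(1-z)_+=\int_\R\frac{1-\cos\omega}{\pi\omega^2}\,e^{i\omega z}\dd\omega ,
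\]
where $\pi$ denotes the usual constant. By \eqref{eq:tv} and Theorem~\ref{thm:main}, the left side in the corollary is at most
\[
C\int_\R\frac{1-\cos\omega}{\omega^2}\min\{1,(1+|\omega|)\varepsilon\}\dd\omega
\le C\sqrt\varepsilon\int_\R\frac{1-\cos\omega}{\omega^2}\sqrt{1+|\omega|}\dd\omega .
\]
The last integral is finite. For $R_L$, use Proposition~\ref{prop:fresh} instead. The same argument shows that, for every initial law $\mu$,
\begin{equation}\label{eq:tvmu}
\E\Bigl|\,\|\mu R_L-u\|_{\TV}-\E(1-Z)_+\Bigr|\le C\bigl(\Lambda^{-1/8}+(L/d)^{1/4}\bigr)^{1/2}.\qedhere
\end{equation}
\end{proof}

We now justify two remarks made after Corollary~\ref{cor:tv}. For every $K\ge1$,
\[
\Pp(W\ge K)-K^{-1}\le\E(1-Z)_+\le\Pp(W>1/K)+K^{-1/2}.
\]
Indeed, $Z$ is the sum of the points of a Poisson process with intensity $w^{-1}\Pp(W\in\mathrm dw)$. A point of size at least $K$ is present with probability at most $1/K$, and the sum of the other points has mean $\Pp(W<K)$. This gives the lower bound. The sum of the points of size at most $1/K$ has mean $\Pp(W\le1/K)$ and variance at most $1/K$, which gives the upper bound. So the profile is $\Pp(W>1)+o(1)$ when $\log W$ leaves every bounded interval in probability.

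Next, $\|\rho-u\|_{\TV}\ge\|\rho\|_\infty-1/d\ge\|\rho\|_2^2-1/d$ for every probability vector $\rho$. Also $\E\|e_xR_L\|_2^2\ge\gamma^L=(1-\Lambda/L)^L$. If $L\to\infty$ and $\Lambda$ stays bounded, the expected distance for $R_L$ is therefore bounded away from zero. By Theorem~\ref{thm:inv}, the same is true for $Q_L$ when $\beta\to0$.

\section{Application to random regular graphs}

We use two classical facts \cite{Bol}. The $(r+1)$-regular configuration model is simple with probability bounded away from zero, and is then a uniform simple regular graph. In that graph, the numbers of cycles of lengths $g=3,4,\dots$ converge jointly to independent Poisson variables with means $r^g/(2g)$.

We also use the concentration inequality of Aida and Stroock \cite{AS}; see \cite[Theorem~3.3]{Led}. Let $\mathsf K$ be a reversible kernel on a finite set with spectral gap $\mathsf g$. If $\sum_y\mathsf K(x,y)(\psi(x)-\psi(y))^2\le\Delta^2$ for all $x$, then under the stationary law
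\begin{equation}\label{eq:AS}
\Pp(|\psi-\E\psi|\ge t)\le C\exp\bigl(-t\sqrt{\mathsf g}/(C\Delta)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
The limit law of $h(G)$ follows from the cycle counts. For the other statements we may work in the configuration model, on the event that the graph is simple. Identify a half-edge with the directed edge that leaves through it. We are then in model (M), with the $r$-regular kernel of Section~\ref{sec:appl}. Since $W_L=d/r^L$, the statement for a uniform $x$ follows from Corollary~\ref{cor:tv}. For the worst case, put
\[
s=\bigl\lfloor\tfrac1{25}\log_rd\bigr\rfloor,\qquad J=5s .
\]
Constants may now depend on $r$ and $\lambda$.

\emph{Step 1: leaving the ball.}
Fix a half-edge $x$ at a vertex $o$. Expose the partners of all half-edges at vertices within distance $s-1$ of $o$. Let $G_x$ be the graph formed by the exposed edges, and let $A$ be the set of their half-edges. Let $B$ be the set of unexposed half-edges at vertices of $G_x$. Then $|A|+|B|\le Cr^s$. Given $G_x$, the rest of $\pi$ is a uniform matching of $[d]\setminus A$.

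Call $G_x$ \emph{good} if it is simple and has at most one cycle. Each of the $O(r^s)$ exposures closes a cycle with conditional probability $O(r^s/d)$. So $G_x$ has two cycles with probability $O(r^{4s}/d^2)=o(1/d)$. Thus, with high probability, all $G_x$ are good whenever the graph is simple.

Condition on a good $G_x$, and stop the walk from $x$ when it first occupies $B$. This takes at least $s$ steps, and each stopped path of $j$ steps has probability $r^{-j}$. Regard the elements of $B$ as pendant edges. If $G_x$ has a cycle, of length $g$, a stopped path consists of a segment off the cycle, then $m\ge0$ steps around the cycle in one direction, and then another segment off the cycle.

Two distinct stopped paths can have the same length and the same last half-edge only if they share both segments and run for the same $m\ge1$ steps in opposite directions. This happens exactly when $x$ is not on the cycle and $g$ divides $2m$, that is, when $m$ is a positive multiple of $h=g/\gcd(g,2)$. Call such paths \emph{doubled}, and let $q_x$ be the probability that the stopped path is doubled. If $x$ is off the cycle and points towards it, with its head at distance $\ell\ge0$, then
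\begin{equation}\label{eq:qx}
q_x=r^{-\ell}\sum_{m=h,2h,\dots}\frac2r\cdot r^{-(m-1)}\cdot\frac{r-1}r=r^{-\ell}q(h).
\end{equation}
In all other cases $q_x=0$.

The edges off the cycle belong to a breadth-first tree of depth $s$, so each segment has length at most $2s$. Also $\Pp(m>s)\le2r^{-s}$. Hence the walk stops by time $J$, except with probability $2r^{-s}$. Let $\iota$ be the joint law of the stopping time and position, conditioned on stopping by time $J$. Then
\[
\iota_j(y)\in\{0,\ cr^{-j},\ 2cr^{-j}\},\qquad c=1+O(r^{-s}),
\]
and the atoms of the last type have total mass $q_x+O(r^{-s})$. Moreover,
\[
\chi\le p:=\sum_j\|\iota_j\|_\infty\le Cr^{-s}\le Cd^{-1/25}.
\]
Let $\mu_L$ be the frozen output of $\iota$, and put $\psi(\pi)=\|\mu_L-u\|_{\TV}$. By the strong Markov property, $|D_x(L)-\psi(\pi)|\le Cr^{-s}$.

\emph{Step 2: the conditional mean.}
By Lemma~\ref{lem:relabel} and Theorem~\ref{thm:general}, $\E[\psi\mid G_x]$ is within $o(1)$ of the expected distance from $u$ of the fresh output of the relabelled input. In that fresh evolution, each atom of the input splits evenly into $r$ pieces at every layer. Up to time $J$ there are at most $r^J\le d^{1/5}$ pieces at any time. As long as all pieces are at different states, any two of them collide at the next layer with probability $O(1/d)$. So, except with probability $O(Jr^{2J}/d)=o(1)$, no two pieces occupy the same state up to time $J$.

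On this event, the nonzero masses at time $J$ equal $cr^{-J}$ or $2cr^{-J}$, and the latter add up to $q_x+O(r^{-s})$. Apply \eqref{eq:tvmu} to this vector and the remaining $L-J$ layers, for which $\Lambda$ has order $\log d$. The variable $W$ equals $2cd/r^L$ with probability $q_x+O(r^{-s})$, and $cd/r^L$ otherwise. Since $\Psi$ is continuous,
\[
\E[\psi\mid G_x]=\Psi(\lambda,q_x)+o(1),
\]
uniformly over $x$ and over good $G_x$.

\emph{Step 3: concentration.}
Let $k=d-|A|$. Write the matching of $[d]\setminus A$ as $\sigma\pi_0\sigma^{-1}$, with $\pi_0$ fixed and $\sigma$ uniform in $S_k$. Multiplying $\sigma$ on the left by the transposition of $v,v'$ changes $\pi$ only on $S=\{v,v',\pi(v),\pi(v')\}$. By coupling, this changes $\psi$ by at most $\bar\mu(S)$, where $\bar\mu=\sum_{t<L}\mu_t$.

Double stochasticity gives $\|\mu_t\|_2^2\le\|\mu_t\|_\infty\le p$. Hence $\|\bar\mu\|_2^2\le L^2p$ for every $\pi$. The average of $\bar\mu(S)^2$ over $v,v'$ is therefore at most $16L^2p/k$. The spectral gap is $2/k$, so \eqref{eq:AS} gives
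\[
\Pp\bigl(|\psi-\E[\psi\mid G_x]|\ge t\mid G_x\bigr)\le C\exp\bigl(-t/(CL\sqrt p)\bigr)=o(1/d)
\]
for every fixed $t>0$. A union bound over $x$ shows that
\begin{equation}\label{eq:all}
\max_x|D_x(L)-\Psi(\lambda,q_x)|\longrightarrow0\qquad\text{in probability}.
\end{equation}

\emph{Step 4: the worst edge.}
The function $\Psi(\lambda,q)$ is nondecreasing in $q$. Indeed, increasing $q$ replaces a summand $N+N'$ by $2N$, where $N,N'$ are independent Poisson variables with the same mean. For convex $\varphi$ we have $\varphi(N+N')\le\frac12\varphi(2N)+\frac12\varphi(2N')$, so the expectation cannot decrease.

By \eqref{eq:qx}, $q_x\le q(h(G))$ for every $x$. Since $h(G)$ is tight, with high probability a cycle attaining $h(G)$ has length at most $s$. Let $x$ be an edge off this cycle whose head lies on it. Then this cycle is the only cycle of $G_x$, and $q_x=q(h(G))$. The theorem now follows from \eqref{eq:all}.
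\end{proof}

\end{document}
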